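\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\oF}{\overline{F}}
\newcommand{\uF}{\underline{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dislocation dynamics in random media]
{Homogenization of nonlocal equations\\ with $u/\epsilon$-periodic
Hamiltonian:\\ Dislocation dynamics in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

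\begin{abstract}
We study nonlocal first order equations which are periodic in $u^\ep/\ep$ and
random in $x/\ep$. They describe dislocations moving through a random field of
obstacles, and include the Peierls--Nabarro model and the Imbert--Monneau--Rouy
model with a bounded mobility law. We prove that they homogenize almost surely
in stationary ergodic media of any dimension. No convexity, coercivity, uniform
ellipticity or mixing is assumed, and the dislocations may be pinned. For media
with a finite range of dependence, we obtain logarithmic error estimates for the
solutions and for the long time approximation of the effective Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit as $\ep\to0$ of the problem
\begin{equation}\label{uep}
\begin{cases}
u^\ep_t=F\left(\dfrac x\ep,\dfrac{u^\ep}\ep,Du^\ep,L+M^\ep u^\ep,\om\right),
 &(t,x)\in(0,+\infty)\times\R^N,\\[2mm]
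u^\ep(0,x)=u_0(x),&x\in\R^N,
\end{cases}
\end{equation}
where $L\in\R$ and
\[
M^\ep\phi(x)=\frac12\int_{\R^N}\big(\phi(x+y)+\phi(x-y)-2\phi(x)\big)J^\ep(y)\,dy,
\qquad J^\ep(y)=\frac{J(y/\ep)}{\ep^{N+1}}.
\]
The kernel $J$ is even and measurable, and $0\le J(y)\le g_1|y|^{-N-1}$. For
$|y|\ge R_0$ it coincides with $J_0(y)=g(y/|y|)|y|^{-N-1}$, where $g\ge g_0>0$.
We write $M=M^1$ and denote by $I$ the operator with kernel $J_0$. The parameter
$\om$ belongs to a probability space $(\Omega,\PP)$ with an ergodic measure
preserving action $(\tau_k)_{k\in\Z^N}$. The Hamiltonian $F(x,u,p,r,\om)$ is
measurable in $\om$ and locally Lipschitz in the other variables. It satisfies,
for some constants $C_1,K_0\ge1$:
\begin{enumerate}
\item[(F1)] Periodicity and stationarity: for $k\in\Z^N$,
\begin{gather*}
F(x,u+1,p,r,\om)=F(x,u,p,r,\om),\\
F(x+k,u,p,r,\om)=F(x,u,p,r,\tau_k\om);
\end{gather*}
\item[(F2)] Regularity: $|F(x,u,0,0,\om)|\le C_1$ and
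\[
|D_xF|\le C_1(1+|p|),\qquad |D_uF|\le C_1,\qquad|D_pF|\le C_1;
\]
\item[(F3)] Monotonicity: either (a) $0\le D_rF\le C_1$, or
(b) $0\le D_rF\le C_1|p|$;
\item[(F4)] Obstacles of bounded strength: for all values of the arguments,
\[
F(x,u,p,r,\om)\le F(x',u,p,r+K_0,\om').
\]
\end{enumerate}

In dislocation dynamics $u^\ep$ is the plastic slip, $L$ is the applied stress
and $M^\ep u^\ep$ is the stress created by the dislocations. There are two main
examples. The first is the Peierls--Nabarro model studied by Monneau and Patrizi
\cite{mp},
\begin{equation}\label{pn}
u^\ep_t=L+Iu^\ep-\mathcal W'\left(\frac{u^\ep}\ep\right)
+\sigma\left(\frac x\ep,\om\right).
\end{equation}
The second is the model of Imbert, Monneau and Rouy \cite{imr}, which we write
with a mobility law $\beta$:
\begin{equation}\label{imr}
u^\ep_t=\beta\left(\sigma\left(\frac x\ep,\om\right)+L+M^\ep u^\ep\right)|Du^\ep|
+h\left(\frac{u^\ep}\ep,Du^\ep\right).
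\end{equation}
Assumptions (F1)--(F4) hold if the obstacle field $\sigma$ is stationary,
uniformly bounded and uniformly Lipschitz, if $\mathcal W'$ and $h$ are
Lipschitz and $1$-periodic in $u$, and if $\beta$ is bounded, Lipschitz and
nondecreasing.

For periodic $\sigma$, it is proved in \cite{mp} and, with $\beta(r)=r$, in
\cite{imr} that $u^\ep$ converges to the solution of
\begin{equation}\label{u0}
\begin{cases}
u^0_t=\oF(Du^0,L+Iu^0),&(t,x)\in(0,+\infty)\times\R^N,\\
u^0(0,x)=u_0(x),&x\in\R^N;
\end{cases}
\end{equation}
see also \cite{fim}. The effective Hamiltonian $\oF$ is the plastic flow rule of
the material. The simplified model with no nonlocal term was homogenized by
Imbert and Monneau \cite{im} and by Barles \cite{b}. For that model, Achdou and
Patrizi \cite{ap} proved the rate $\ep^{1/3}$ and the convergence of numerical
approximations of the effective Hamiltonian, and Mitake, Ni and Tran \cite{mnt}
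proved the rate $\ep$ in the convex case. All these works assume that the
obstacles are periodic.

The obstacles in a crystal are disordered, and this raises two questions:
\begin{itemize}
\item Does a deterministic flow rule emerge in a random medium?
\item If so, can the error be estimated, as in \cite{ap}?
\end{itemize}
To our knowledge, both were open for \eqref{pn} and \eqref{imr}. Stochastic
homogenization of local first order equations is known for convex Hamiltonians
\cite{rt,so}, and Ziliotto \cite{z} showed that it can fail without convexity.
Caffarelli, Souganidis and Wang \cite{csw} treated uniformly elliptic equations
by means of an obstacle problem. Their method was quantified in \cite{cs} and
extended to a class of integro-differential equations by Schwab \cite{sc}. It
needs an Aleksandrov--Bakelman--Pucci estimate for the difference of two
solutions. No such estimate is at hand here, because the linearization of
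\eqref{uep} has a zeroth order term of size $1/\ep$ and of either sign, and may
have no ellipticity. For a single interface in a random medium, we mention the
pinning result of Dondl, Scheutzow and Throm \cite{dst} for nonlocal elasticity,
and the homogenization of forced curvature flow through sparse obstacles by
Fischer and Ingmanns \cite{fi}.

We answer the first question in Theorem~\ref{main}, for every stationary ergodic
medium satisfying (F1)--(F4). We answer the second in Theorem~\ref{rate}, under
a finite range of dependence. The proofs rest on two ideas.

The first is that a perturbation with arbitrarily small slope can create a large
stress on any set of small enough density (Proposition~\ref{pile}). In
mechanical terms, a few additional dislocations pile up against the set and
overcome it. We deduce this by duality from an entropy inequality. That
inequality is a quantitative relative of the theorem of De Philippis and Rindler
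\cite{dr}, and its proof is a square function argument in the spirit of
\cite{fkp}.

The second is to compare the \emph{difference} of two solutions with a moving
staircase. Staircases are applied to the solution itself in \cite{ap,b}, and
they are related to the twisted test functions of \cite{im}. Together, the two
ideas give a comparison principle at large scales which ignores sparse sets
(Proposition~\ref{key}). This makes it possible to use obstacle problems, an
idea which we borrow from \cite{csw}, and a second moment argument inspired by
\cite{cs}.

\begin{rem}
The example in \cite{z} shows that (F4) cannot be dropped. Our results do not
cover the unbounded law $\beta(r)=r$ in \eqref{imr}, for which (F2) fails, nor
obstacles depending on time. In case (F3)(b) we do not know whether $\oF$ is
continuous, although \eqref{u0} is well posed. We do not claim that our rates
are optimal.
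\end{rem}

Section~\ref{sec:hom} contains the homogenization theorem, and
Section~\ref{sec:rate} the error estimates. Two auxiliary lemmas are proved in
the Appendix.

\section{Homogenization in stationary ergodic media}\label{sec:hom}

\subsection{The main result}
Solutions of \eqref{u0} are required to be bounded on bounded time intervals and
to converge uniformly to $u_0$ as $t\to0$. As usual, subsolutions are tested
with the upper semicontinuous function $\oF$, and supersolutions with its lower
semicontinuous envelope $\oF_*$. We denote by $U_{p,L}$ the solution of
\eqref{uep} with $\ep=1$ and $u_0(x)=p\cdot x$.

\begin{thm}\label{main}
Assume (F1)--(F4). There exist a deterministic upper semicontinuous function
$\oF:\R^N\times\R\to\R$, nondecreasing in its last variable, and an event
$\Omega_0$ of probability one, with the following properties.
\begin{itemize}
\item[(i)] For every $L$ and every bounded uniformly continuous $u_0$, problem
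\eqref{u0} has a unique viscosity solution $u^0$. For $\om\in\Omega_0$,
$u^\ep\to u^0$ locally uniformly in $[0,+\infty)\times\R^N$.
\item[(ii)] We have $\oF_*(p,L)=\lim_{L'\uparrow L}\oF(p,L')$ and, for
$\om\in\Omega_0$,
\begin{equation}\label{long}
\oF_*(p,L)\le\liminf_{t\to\infty}\frac{U_{p,L}(t,0)}t
\le\limsup_{t\to\infty}\frac{U_{p,L}(t,0)}t\le\oF(p,L).
\end{equation}
\item[(iii)] In case (F3)(a), $\oF$ is continuous and
\begin{equation}\label{mod}
0\le\oF(p,L+s)-\oF(p,L)\le\frac{C_1}{\log(1+1/s)}\qquad\text{for }s>0.
\end{equation}
In case (F3)(b), $\oF(0,\cdot)$ is constant.
\end{itemize}
\end{thm}

\subsection{Preliminary results}
In this section $C$ and $c$ are positive constants depending only on $N$, $J$,
$C_1$ and $K_0$. We set $K=2K_0+2$. A \emph{cell} is a cube $k+[0,1]^N$ with
$k\in\Z^N$. Every function $u(t,x)$ to which a nonlocal operator is applied is
such that $u-q\cdot x$ is bounded on bounded time intervals, for some
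$q\in\R^N$. We split $M^\ep=M^\ep_{<\rho}+M^\ep_{>\rho}$ according to
$|y|\le\rho$ or $|y|>\rho$, and likewise for $I$. Observe that
\begin{equation}\label{cons}
|M^\ep\phi-I\phi|\le C\ep\|D^2\phi\|_\infty .
\end{equation}

Let $L$ be a bounded function of $x$. An upper semicontinuous $u$ is a
\emph{subsolution with stress $L$} at $(t,x)$ if
\[
\phi_t\le F\big(x/\ep,u/\ep,D\phi,L(x)+M^\ep_{<\rho}\phi+M^\ep_{>\rho}u,\om\big)
\quad\text{at }(t,x)
\]
whenever $\phi\in C^2$ and $u-\phi$ attains at $(t,x)$ its maximum over a
cylinder $(t-s,t+s)\times B_\rho(x)$. Supersolutions are defined symmetrically.
The change $u\mapsto-u$, $F\mapsto-F(x,-u,-p,-r,\om)$ exchanges the two notions
and preserves (F1)--(F4).

We use the standard theory of these solutions, see \cite{bi,imr,mp}. It includes
stability under suprema and half-relaxed limits, and the equivalent definition
by test functions touching globally in $x$. It also gives comparison and
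existence for \eqref{uep}. (In the proof of comparison in case (b), the
localization at infinity is removed before the doubling parameter tends to
zero.) If $u_0$ is affine or belongs to $C^2_b(\R^N)$, comparison gives
\begin{equation}\label{init}
|u^\ep(t,x)-u_0(x)|\le\Lambda t,
\end{equation}
with $\Lambda$ independent of $\ep$ and $\om$, and locally uniform in $L$.

\begin{lem}\label{contact}
Let $\ep=1$. Near $(\bar t,\bar x)$, let $u$ be a subsolution with upper
semicontinuous stress $L_1$, and $v$ a supersolution with lower semicontinuous
stress $L_2$. Set $d=u-v$. Suppose that $z\in C^2$ and that $d-z$ attains at
$(\bar t,\bar x)$ its maximum over
$[\bar t-s,\bar t+s]\times\overline B_{2\rho}(\bar x)$. Then, at this point,
\[
L_1-L_2+M_{<\rho}z+M_{>\rho}d\ge0\qquad\text{or}\qquad
z_t\le C_1|Dz|+C_1\dist(d,\Z).
\]
\end{lem}

\begin{lem}\label{kernel}
The kernel $\Gamma_s$ of the semigroup $P_s=\exp(sI)$ is a smooth positive
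probability density on $\R^N$, and
$|D\Gamma_s|+|\partial_s\Gamma_s|\le C\Gamma_s/s$.
\end{lem}

These two lemmas are proved in the Appendix. The next one provides almost planar
sub and supersolutions.

\begin{lem}\label{planar}
Let $\ep=1$. For every $(p,L)$ there are $\lam\in\R$ and a continuous function
$V$ on $[0,+\infty)\times\R^N$ with $|V-\lam t-p\cdot x|\le3$ which, for every
$\om$, is a subsolution with stress $L+K_0$ and a supersolution with stress
$L-K_0$.
\end{lem}

\begin{proof}
Fix $\om_0$ and solve $V_t=F(0,V,DV,L+MV,\om_0)$ with $V(0,x)=p\cdot x$. The two
differential inequalities follow from (F4). This equation is invariant under
translations and addition of integers. Hence comparison gives
$V(t,x+y)\le V(t,x)+\lceil p\cdot y\rceil$, so that $V(t,x)-p\cdot x$ oscillates
by at most $1$ in $x$. Let
\[
a(t)=\big\lceil\sup_x(V(t,x)-p\cdot x)\big\rceil,\qquad
b(t)=\big\lfloor\inf_x(V(t,x)-p\cdot x)\big\rfloor .
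\]
Then $a-b\le3$. By comparison, $a$ is subadditive and $b$ is superadditive. Thus
$a(t)/t$ and $b(t)/t$ have a common limit $\lam$, and $b(t)\le\lam t\le a(t)$.
\end{proof}

\subsection{A comparison principle at large scales}
We begin with the entropy inequality on the torus $\T^N=\R^N/\Z^N$.

\begin{lem}\label{entropy}
There is $C_0\ge1$, depending only on $N$ and $J_0$, such that
\[
\int_{\T^N}\mu\log\mu\le C_0\int_{\T^N}\frac{|j|^2}\mu
\]
for every smooth positive probability density $\mu$ and every smooth vector
field $j$ satisfying $I\mu=\dv j$.
\end{lem}

\begin{proof}
Set $\mu_s=P_s\mu$, $j_s=P_sj$, $b_s=j_s/\mu_s$ and
\[
\mathcal E(s)=\int\mu_s\log\mu_s,\qquad\mathcal K(s)=\int\mu_s|b_s|^2 .
\]
Both functions are nonnegative and nonincreasing, by Jensen's inequality.
Moreover, $\mathcal E$ and its derivatives decay exponentially. Since
$\partial_s\mu_s=\dv j_s$,
\[
\mathcal E'=-\int b_s\cdot D\mu_s,\qquad
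\mathcal E''=\int\big(\dv b_s\,\partial_s\mu_s-\partial_sb_s\cdot D\mu_s\big).
\]
Write $\nabla=(\partial_s,D)$. From
$\mathcal E(0)=\int_0^\infty s\,\mathcal E''(s)\,ds$ we get
\begin{equation}\label{cs}
\mathcal E(0)^2\le C\left(\int_0^\infty\!\! s\int\frac{|\nabla\mu_s|^2}{\mu_s}\,dx\,ds\right)
\left(\int_0^\infty\!\! s\int\mu_s|\nabla b_s|^2\,dx\,ds\right).
\end{equation}
The semigroup property and $\int\nabla\Gamma_s=0$ give, at the point $(2s,x)$,
\begin{align*}
\nabla\mu&=\int_{\R^N}\nabla\Gamma_s(x-y)\,\big(\mu_s(y)-\mu_{2s}(x)\big)\,dy,\\
\mu\nabla b&=\int_{\R^N}\nabla\Gamma_s(x-y)\otimes\big(b_s(y)-b_{2s}(x)\big)\,\mu_s(y)\,dy.
\end{align*}
We use Lemma~\ref{kernel}, and then Pinsker's inequality in the first line and
the Cauchy--Schwarz inequality in the second. This yields
\begin{align*}
\frac{|\nabla\mu|^2}{\mu}(2s,\cdot)
&\le\frac C{s^2}\big(P_s(\mu_s\log\mu_s)-\mu_{2s}\log\mu_{2s}\big),\\
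\mu|\nabla b|^2(2s,\cdot)
&\le\frac C{s^2}\big(P_s(\mu_s|b_s|^2)-\mu_{2s}|b_{2s}|^2\big).
\end{align*}
The first factor in \eqref{cs} is therefore at most
\[
C\int_0^\infty\big(\mathcal E(s)-\mathcal E(2s)\big)\frac{ds}s\le C\mathcal E(0),
\]
and in the same way the second is at most $C\mathcal K(0)$. Hence
$\mathcal E(0)\le C\mathcal K(0)$.
\end{proof}

\begin{prop}\label{pile}
There is a constant $C_2$ with the following property. Let $\eta\in(0,1)$ and
$R\ge1$, and let $E$ be a union of at most $\exp(-C_2\eta^{-2})R^N$ cells. Then
there is $\zeta\in C^\infty(\R^N)$ such that
\[
0\le\zeta\le\eta R,\qquad|D\zeta|+|D^2\zeta|\le\eta,\qquad
M\zeta\le\eta-2K\one_E .
\]
\end{prop}

\begin{proof}
It suffices to obtain these bounds with $C\eta$ in place of $\eta$. Let $E'$ be
the image of $R^{-1}(E+\overline B_1)$ in $\T^N$. Set $\alpha=2K/\eta^2$ and
$a=4C_0\alpha$. If $C_2$ is large, there is $f\in C(\T^N)$ with
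$2K\one_{E'}\le f\le2K$ and $\int\exp(af)\le2$. We claim that
\[
\kappa:=\inf_{\psi\in C^\infty(\T^N)}\ \max_{\T^N}
\big(I\psi+\alpha|D\psi|^2+f\big)<\eta .
\]

The continuous functions lying above some $I\psi+\alpha|D\psi|^2+f-\kappa$ form
a convex set, which is disjoint from the open cone of negative functions. By the
Hahn--Banach theorem, there is a probability measure $\nu$ such that
\[
\int\big(I\psi+\alpha|D\psi|^2+f\big)\,d\nu\ge\kappa
\qquad\text{for all }\psi\in C^\infty(\T^N).
\]
Apply this to $P_s\psi$, use $|DP_s\psi|^2\le P_s|D\psi|^2$ and set
$\mu=P_s\nu$. We get
\[
\kappa-\int f\,d\nu\le\int\big(I\psi+\alpha|D\psi|^2\big)\mu .
\]
Since $\mu$ is smooth and positive, we can choose $\psi$ so that
$j=2\alpha\mu D\psi$ solves $\dv j=I\mu$. By Lemma~\ref{entropy} and the Gibbs
inequality, the right-hand side is then
\[
-\frac1{4\alpha}\int\frac{|j|^2}\mu\le-\frac1a\int\mu\log\mu
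\le\frac1a\log\int\exp(af)-\int f\mu .
\]
Letting $s\to0$ gives $\kappa\le a^{-1}\log2<\eta$, as claimed.

Take a smooth periodic $\psi$ with $I\psi+\alpha|D\psi|^2+f\le\eta$, and define
\[
\psi_1(x)=\min_{x'\in\R^N}\big(\psi(x')+\eta|x-x'|\big).
\]
This function is periodic and $\eta$-Lipschitz. If $x'$ is a minimizer, then
$\psi_1(x+y)-\psi_1(x)\le\psi(x'+y)-\psi(x')$ for all $y$. So $I\psi_1(x)$ is
well defined in $[-\infty,+\infty)$, and
\[
I\psi_1(x)\le\eta-f(x')-\alpha|D\psi(x')|^2 .
\]
Either $x'=x$ or $|D\psi(x')|=\eta$. In both cases
$I\psi_1(x)\le\eta-2K\one_{E'}(x)$. Let $\zeta$ be the convolution of
$R\,(\psi_1(\cdot/R)-\min\psi_1)$ with a mollifier supported in $B_1$. The
bounds follow from \eqref{cons} and the fact that $I$ has order one.
\end{proof}

For $\delta\in(0,1)$ we set
\[
\eta_\delta=c_0\delta^3,\qquad\theta_\delta=\exp(-C_2\eta_\delta^{-2}).
\]
The small constant $c_0$ is fixed in the next proof. We also require
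$c_0R_0\le1$ and $\theta_\delta\le20^{-N}$.

\begin{prop}\label{key}
Let $\rho\ge\ep/\eta_\delta$, $L_1,L_2\in\R$, and
\[
Z=(t_0-\rho,t_0+\rho)\times B_\rho(x_0),\qquad
Z'=[t_0-\rho,t_0+\rho]\times\overline B_{3\rho}(x_0).
\]
Let $E$ be a union of cells, at most $\theta_\delta(\rho/\ep)^N$ of which meet
$\ep^{-1}B_\rho(x_0)$. On $[t_0-\rho,t_0+\rho]\times\R^N$, let $u$ and $-v$ be
upper semicontinuous and let $\phi$ be Borel. Assume that
\begin{itemize}
\item[(i)] in $Z$, $u$ is a subsolution with stress $L_1+K\one_{\ep E}$ and $v$
is a supersolution with stress $L_2-K\one_{\ep E}$;
\item[(ii)] in $Z'$, $\phi$ is $C^2$, $\phi_t\ge\delta$ and
$|D\phi|+\ep|D^2\phi|\le\eta_\delta$;
\item[(iii)] $e:=\phi-u+v$ is nonnegative and $e(t_0,x_0)\le\eta_\delta\rho$.
\end{itemize}
Then there is $(t,x)\in Z$ such that
\[
L_2-L_1+\int_{|y|>\rho}e(t,x+y)J^\ep(y)\,dy\le M^\ep\phi(t,x)+\delta .
\]
\end{prop}

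\begin{proof}
By scaling we take $\ep=1$. Write $\eta=\eta_\delta$ and $d=u-v$. Define the
staircase $\Phi$ by
\[
\Phi'=\frac{2C_1}\delta\sqrt{\sin^2(\pi\Phi)+\kappa^2},\qquad\Phi(0)=0,
\]
where $\kappa\in(0,1)$ is determined by
$\int_0^1(\sin^2(\pi s)+\kappa^2)^{-1/2}ds=2C_1/\delta$. Then
$\Phi(s+1)=\Phi(s)+1$, $|\Phi(s)-s|\le1$, and
\begin{equation}\label{stair}
\frac{2C_1}\delta\dist(\Phi,\Z)<\Phi'\le\frac C\delta,\qquad
|\Phi''|\le\frac C{\delta^2}.
\end{equation}

Let $\zeta$ be given by Proposition~\ref{pile}, with $R=\rho$, for the cells of
$E$ which meet $B_\rho(x_0)$. Set
\[
\psi=\phi+\zeta+\frac{5\eta}\rho\big(|t-t_0|^2+|x-x_0|^2\big).
\]
We have $d-\psi\ge-2\eta\rho$ at $(t_0,x_0)$ and $d-\psi\le-5\eta\rho$ on
$Z'\setminus Z$. Since $\eta\rho\ge1$, the function $\Phi^{-1}(d)-\psi$ attains
its maximum $a$ over $Z'$ at a point $(t,x)\in Z$, and $e(t,x)\le4\eta\rho$.
Thus $z=\Phi(\psi+a)$ lies above $d$ in $Z'$ and touches it at $(t,x)$.

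In $Z'$ we have $\psi_t\ge\delta-10\eta$ and $|D\psi|+|D^2\psi|\le C\eta$. If
$c_0$ is small, \eqref{stair} gives, at $(t,x)$,
\[
z_t-C_1|Dz|\ge\frac\delta2\,\Phi'(\psi+a)>C_1\dist(d,\Z).
\]
Hence, by Lemma~\ref{contact},
\begin{equation}\label{k1}
L_2-L_1\le2K\one_E(x)+M_{<\rho}z(t,x)+M_{>\rho}d(t,x).
\end{equation}
In $Z'$, $|z-\psi-a|\le1$ and $|D^2(z-\psi)|\le C\eta/\delta$. Therefore
\[
|M_{<\rho}(z-\psi)(t,x)|\le
C\int\min\Big(1,\frac\eta\delta|y|^2\Big)\frac{dy}{|y|^{N+1}}
\le C\sqrt{\eta/\delta}.
\]
Since $0\le\zeta\le\eta\rho$ and $e(t,x)\le4\eta\rho$, we also have, at $(t,x)$,
\begin{align*}
M_{<\rho}\psi&\le M_{<\rho}\phi+M\zeta+C\eta\le M_{<\rho}\phi-2K\one_E+C\eta,\\
M_{>\rho}d&\le M_{>\rho}\phi-\int_{|y|>\rho}e(t,x+y)J(y)\,dy+C\eta .
\end{align*}
Insert these bounds in \eqref{k1}. The total error is at most
$C\sqrt{\eta/\delta}=C\sqrt{c_0}\,\delta$, which is less than $\delta$ for small
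$c_0$.
\end{proof}

\subsection{Construction of barriers}\label{sec:bar}
In this subsection $\ep=1$ and $Q_n=[-n,n]^N$. In place of correctors we use sub
and supersolutions which need an additional stress on a sparse set.

\begin{defi}
Let $A$ be an event determined by the restriction of $F$ to $x\in Q_n$. Let
$E(\om)$ be the union of the cells $k+[0,1]^N$ such that $\tau_k\om\in A$. A
\emph{lower barrier} with parameters $(\lam,p,L)$, \emph{size} $n$ and
\emph{defect} $\PP(A)$ assigns to each $\om$ a subsolution $W$ in
$(0,+\infty)\times\R^N$, with stress $L+K\one_{E(\om)}$, such that
$|W-\lam t-p\cdot x|\le n$. An \emph{upper barrier} is defined in the same way,
with supersolutions and the stress $L-K\one_{E(\om)}$.
\end{defi}

\begin{prop}\label{alt}
Let $(\lam,p,L)\in\R^{N+2}$ and $\delta,\theta\in(0,1)$. There is a barrier with
defect at most $\theta$ of one of the following two types:
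\begin{itemize}
\item[(i)] a lower barrier with parameters $(\lam',p,L+\delta)$, where
$\lam'\ge\lam-3\delta$;
\item[(ii)] an upper barrier with parameters $(\lam',p,L-\delta)$, where
$\lam'\le\lam+3\delta$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_\pm$ and $\lam_\pm$ be given by Lemma~\ref{planar} for the stresses
$L\pm(K_0+1)$. If $\lam_+\le\lam+3\delta$, then $V_+$ is of type (ii), with no
defect. If $\lam_-\ge\lam-3\delta$, then $V_-$ is of type (i). So we assume that
$\lam_-+3\delta<\lam<\lam_+-3\delta$.

Choose nonzero numbers $\lam_1\in[\lam-2\delta,\lam-\delta]$ and
$\lam_2\in[\lam+\delta,\lam+2\delta]$. Set
\[
\ell(t,x)=\lam_1t+p\cdot x,\qquad L'=L+\delta,\qquad\rho_0=16/\eta_\delta .
\]
Then $V_+$ is a subsolution with stress $L'+K$, and $V_-$ is a supersolution
with stress $L'-K$. Define
\[
\widehat V=V_+-\lceil(\lam_+-\lam_1)t\rceil+5 .
\]
This function is upper semicontinuous, and $\ell+1\le\widehat V\le\ell+8$. It is
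a subsolution with stress $L'+K$. Indeed, it differs from $V_+$ by a constant
integer on each interval $(t_j,t_{j+1}]$ between two jumps, and the subsolution
inequality extends to the final time of an interval.

For a closed cube $Q$, let $\cS_Q$ be the set of upper semicontinuous functions
$u$ on $\R\times\R^N$ such that
\begin{itemize}
\item $u-\ell$ is bounded, nonnegative, and zero for $x\notin Q$;
\item $u$ is a subsolution with stress $L'$ at every point where $u>\ell$.
\end{itemize}
This set contains $\ell$ and increases with $Q$. It is invariant under
$u\mapsto u(t+j/\lam_1,x)-j$ for $j\in\Z$. Let $w_Q$ be the supremum of $\cS_Q$.
In Claims 1--4, Proposition~\ref{key} is used with $E=\emptyset$.

\medskip
\noindent\textbf{Claim 1:} If $Q$ is a translate of $Q_n$ with $n\ge\rho_0$,
then $w_Q\le\ell+Cn$.

Let $u\in\cS_Q$ and $S=\sup(u-\ell)$. Choose $(t_0,x_0)$ where $u-\ell\ge S-1$.
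By the invariance above, we may assume $t_0>\rho_0$. The function
$\max(u,\widehat V)$ is a subsolution with stress $L'+K$. Apply
Proposition~\ref{key} to this function and $V_-$, with $\rho=\rho_0$ and
$\phi=S+11+(\lam_1-\lam_-)t$. Here $e\ge S-(u-\ell)\ge0$ and $e(t_0,x_0)\le15$.
For some $x$ we obtain
\[
S\int_{\{|y|>\rho_0,\ x+y\notin Q\}}J(y)\,dy\le2K+1 .
\]
The integral is at least $c/n$, and Claim 1 follows.

\medskip
By stability, the upper semicontinuous envelope of $w_Q$ belongs to $\cS_Q$, so
$w_Q\in\cS_Q$. We have $w_Q(t+1/\lam_1,x)=w_Q(t,x)+1$. If $\lam_1s\ge0$, then
$\max(w_Q(t-s,x),\ell)$ belongs to $\cS_Q$, so $w_Q(t-s,x)\le w_Q(t,x)$. These
two facts imply that
\begin{equation}\label{osc}
|(w_Q-\ell)(t,x)-(w_Q-\ell)(t',x)|\le1\qquad\text{for all }t,t',x .
\end{equation}

\medskip
\noindent\textbf{Claim 2:} Write $w=w_Q$. Let $B\subset Q$ be an open ball and
$B'\supset\overline B$ an open set. Define
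\[
S=\inf_{t\in\R,\,x\in B}\int_{\R^N\setminus B'}(w-\ell)(t,y)J(x-y)\,dy .
\]
Then $v=\ell+(w_*-\ell)\one_{B'}$ is a supersolution with stress $L'+S$ in
$\R\times B$. In particular, $w_*$ is a supersolution with stress $L'$ in the
interior of $Q$.

This is Perron's argument. The function $v$ is lower semicontinuous. Suppose
that $\phi$ touches it from below at $(t_1,x_1)\in\R\times B$, and that at this
point
\[
\phi_t<F\big(x_1,\phi,D\phi,L'+S+M_{<\rho}\phi+M_{>\rho}v,\om\big).
\]
The inequality persists if we decrease $\rho$ and subtract a small quadratic
function from $\phi$. So we may assume that the contact is strict in a closed
cylinder of radius $2\rho$ contained in $\R\times B$. For small $\gamma>0$, let
$\widehat w=\max(w,\phi+\gamma)$ in this cylinder and $\widehat w=w$ elsewhere.
The set $\{\widehat w>w\}$ is not empty, and it shrinks to $(t_1,x_1)$ as
$\gamma\to0$.

Consider a test function touching $\widehat w$ from above at a point of this
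set. It has the same first derivatives as $\phi$. Since
$w\ge v+(w-\ell)\one_{\R^N\setminus B'}$, Fatou's lemma shows that the
corresponding nonlocal term is at least
\[
S+M_{<\rho}\phi(t_1,x_1)+M_{>\rho}v(t_1,x_1)-o(1)\qquad\text{as }\gamma\to0 .
\]
So the subsolution inequality holds there for small $\gamma$. It also holds
where $\widehat w=w>\ell$, because $\widehat w\ge w$. Thus
$\widehat w\in\cS_Q$, a contradiction.

\medskip
We call $x$ a \emph{lower contact point} for $Q$ if $w_Q(t,x)<\ell(t,x)+9$ for
some $t$. Such a point is also a lower contact point for every smaller cube.

\medskip
\noindent\textbf{Claim 3:} If $x_0$ is a lower contact point for $Q$ and
$B_{\rho_0}(x_0)\subset Q$, then
\[
\int_{|y-x_0|\ge2\rho_0}\frac{(w_Q-\ell)(t,y)}{|y-x_0|^{N+1}}\,dy\le C
\qquad\text{for all }t .
\]

By periodicity there is $t_0>\rho_0$ with $(w_Q-\ell)(t_0,x_0)<9$. Take $v$ and
$S$ from Claim 2, with $B=B_{\rho_0}(x_0)$ and $B'=B_{2\rho_0}(x_0)$. Apply
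Proposition~\ref{key} to $V_+$ and $v$, with $\rho=\rho_0$ and
$\phi=3+(\lam_+-\lam_1)t$. Here $e\ge0$ and $e(t_0,x_0)\le15$, so we obtain
$S\le K+1$. Claim 3 follows from \eqref{osc}, since
$J(x-y)\ge c|y-x_0|^{-N-1}$ for $x\in B$ and $y\notin B'$.

\medskip
We now perform the symmetric construction, with supersolutions with stress
$L-\delta$ lying below $\widetilde\ell=\lam_2t+p\cdot x$. It gives functions
$\widetilde w_Q\le\widetilde\ell$ and \emph{upper contact points}, for which the
analogues of Claims 1--3 hold.

\medskip
\noindent\textbf{Claim 4:} There is $C_3$ such that, if $m\ge\rho_0$ and
$n\ge C_3m/\eta_\delta$, then $Q_m$ does not contain both a lower and an upper
contact point for $Q_n$.

Suppose that it does. By Claim 3, the mean of
$(w_{Q_n}-\ell)+(\widetilde\ell-\widetilde w_{Q_n})$ at time $0$ over the cube
$Q_m+(4m,0,\dots,0)$ is at most $Cm$. So this function is at most $Cm$ at some
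point $(0,x_0)$, with $x_0$ in that cube. Apply Proposition~\ref{key} there,
with
\[
u=(\widetilde w_{Q_n})^*,\qquad v=(w_{Q_n})_*,\qquad
\phi=(\lam_2-\lam_1)t,\qquad\rho=n/2 .
\]
We have $e=(v-\ell)+(\widetilde\ell-u)\ge0$, and
$e(0,x_0)\le Cm\le\eta_\delta\rho$ if $C_3$ is large. The stresses of $u$ and
$v$ are $L-\delta$ and $L+\delta$. We obtain $2\delta\le\delta$, which proves
Claim 4.

\medskip
Let $A_n^-$ (resp.\ $A_n^+$) be the event that $[0,1]^N$ contains a lower
(resp.\ upper) contact point for $Q_n$. These events decrease with $n$, and they
depend only on the restriction of $F$ to $Q_n$. They are measurable. Indeed, by
stability and Claim 1, $w_Q(t,x)$ is an upper semicontinuous function of this
restriction for locally uniform convergence, so the condition defining $A_n^-$
is open. Since $\ell(t-p\cdot k/\lam_1,x+k)=\ell(t,x)$, we have
\[
w_{k+Q_n}(t-p\cdot k/\lam_1,x+k,\om)=w_{Q_n}(t,x,\tau_k\om).
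\]
Hence $\tau_k\om\in A_n^-$ if and only if $k+[0,1]^N$ contains a lower contact
point for $k+Q_n$. The same remarks apply to $A_n^+$.

Suppose that $\bigcap_nA_n^-$ and $\bigcap_nA_n^+$ both have positive
probability. By ergodicity, almost surely one cell contains a lower contact
point for every cube, and another contains an upper contact point for every
cube. This contradicts Claim 4. So $\PP(A_n^-)\le\theta$ or
$\PP(A_n^+)\le\theta$ for some $n\ge\rho_0$.

In the first case, set
\[
W=\max\Big(\widehat V,\ \sup_{k\in\Z^N}w_{k+Q_n}\Big).
\]
The supremum is locally a finite one, and $\ell<W\le\ell+Cn$. At a point where
$W=w_{k+Q_n}$ for some $k$, $W$ is a subsolution with stress $L'$. At any other
point $(t,x)$, $W=\widehat V$ is a subsolution with stress $L'+K$. There $x$ is
a lower contact point for all the cubes $k+Q_n$, so $x$ lies in a cell with
$\tau_k\om\in A_n^-$. Thus $W$ is a barrier of type (i), of size $Cn$. The
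second case gives a barrier of type (ii).
\end{proof}

\subsection{Proof of the main result}
For every $\delta\in(0,1)$ and every upper barrier with parameters
$(\lam',p',L')$ and defect at most $\theta_\delta^2$, consider the open set
\begin{equation}\label{box}
\{(\lam,p,L):\ \lam>\lam'+\delta,\ |p-p'|<\eta_\delta,\ L<L'-\delta\}.
\end{equation}
Let $\mathcal U$ be the union of these sets. Define $\mathcal L$ in the same way
from the lower barriers, with the conditions $\lam<\lam'-\delta$,
$|p-p'|<\eta_\delta$ and $L>L'+\delta$. Set
\[
\oF(p,L)=\inf\{\lam:(\lam,p,L)\in\mathcal U\},\qquad
\uF(p,L)=\sup\{\lam:(\lam,p,L)\in\mathcal L\}.
\]
These functions are nondecreasing in $L$, and respectively upper and lower
semicontinuous. Moreover,
\begin{equation}\label{order}
\oF(p,L)\le\uF(p,L')\qquad\text{if }L<L'.
\end{equation}
Indeed, apply Proposition~\ref{alt} at $(\lam,p,(L+L')/2)$. For every $\lam$ and
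every small $\delta$, it gives $\oF(p,L)\le\lam+4\delta$ or
$\uF(p,L')\ge\lam-4\delta$.

By the Lindel\"of property, countably many barriers suffice to generate
$\mathcal U$ and $\mathcal L$. Let $\Omega_0$ be the event that, for each of
them and every cube $Q$,
\[
\ep^N\,\#\{k\in\Z^N:\ \ep k\in Q,\ \tau_k\om\in A\}\to\PP(A)|Q|
\qquad\text{as }\ep\to0 .
\]
By the ergodic theorem, $\PP(\Omega_0)=1$. Fix $\om\in\Omega_0$. For $u_0$
affine, or bounded and uniformly continuous, let $\overline u$ and
$\underline u$ be the upper and lower half-relaxed limits of $u^\ep$.

\medskip
\noindent\textbf{Step 1.} We show that, in the viscosity sense,
\[
\overline u_t\le\oF(D\overline u,L+I\overline u),\qquad
\underline u_t\ge\uF(D\underline u,L+I\underline u).
\]
By symmetry we only prove the first inequality. Let $\phi$ be a test function,
with bounded derivatives of order one and two, such that $\overline u\le\phi$
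for all $x$ and all $t$ near $t_0>0$, with equality at $(t_0,x_0)$. If the
inequality fails, then $(\phi_t,D\phi,L+I\phi)(t_0,x_0)$ lies in the set
\eqref{box} of one of the selected barriers $W$.

Let $\chi:\R^N\to[0,1]$ be smooth, with $\chi=0$ in $B_1$ and $\chi=1$ outside
$B_2$. Add $a\chi(x/R)$ to $\phi$, taking first $a$ and then $R$ large. For
small $\rho$, the triple $(\phi_t,D\phi,L+I\phi)$ then stays in a compact subset
of \eqref{box} on a neighborhood of the cylinder $Z'$ of Proposition~\ref{key}.
Moreover $u^\ep\le\phi+o(1)$ uniformly for $|t-t_0|\le2\rho$ and $x\in\R^N$.
Along a sequence $\ep\to0$, there are points
$(t_\ep,x_\ep)\to(t_0,x_0)$ at which $u^\ep-\phi\to0$.

We apply Proposition~\ref{key} at $(t_\ep,x_\ep)$ to $u^\ep$ and
$\ep W(t/\ep,x/\ep)$, with the function $\phi-\lam't-p'\cdot x+o(1)$. The
condition on $E(\om)$ holds for small $\ep$, because $\om\in\Omega_0$ and
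$4^N\theta_\delta^2<\theta_\delta$. We obtain $L'-L\le M^\ep\phi+\delta$ at a
point of the cylinder. In view of \eqref{cons}, this contradicts \eqref{box}.

\medskip
\noindent\textbf{Step 2.} We prove (ii) and (iii). For $u_0(x)=p\cdot x$ we have
$u^\ep(1,0)=\ep U_{p,L}(1/\ep,0)$. If $\lam>\oF(p,L)$, then
$p\cdot x+\lam t+a\chi(x/R)$ is a strict classical supersolution for large $R$,
by upper semicontinuity. Step 1 and \eqref{init} then give
$\overline u(1,0)\le\lam$. Arguing symmetrically, we obtain \eqref{long} with
$\uF$ in place of $\oF_*$.

In particular $\uF\le\oF$, and both are finite by \eqref{init} and
\eqref{order}. Since $\uF$ is lower semicontinuous, \eqref{order} gives
\[
\uF(p,L)\le\oF_*(p,L)\le\lim_{L'\uparrow L}\oF(p,L')\le\uF(p,L).
\]
So $\uF=\oF_*$, and (ii) is proved.

In case (a), the function $U_{p,L}+j+s(\exp(C_1(t-t'))-1)$ is a supersolution
with stress $L+s$ for $t>t'$, whenever $j\in\Z$. Set
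$t_s=C_1^{-1}\log(1+1/s)$. By induction on intervals of length $t_s$, we get
$U_{p,L+s}\le U_{p,L}+1+t/t_s$. Hence $\oF_*(p,L+s)\le\oF(p,L)+1/t_s$ by
\eqref{long}. This excludes jumps in $L$, so $\oF=\oF_*$ is continuous and
\eqref{mod} holds.

In case (b), $F(x,u,0,r,\om)$ does not depend on $r$. By (F4), it does not
depend on $x$ either. Thus $U_{0,L}$ solves an ordinary differential equation
which does not involve $L$, and \eqref{long} shows that $\oF(0,\cdot)$ is
constant.

\medskip
\noindent\textbf{Step 3.} We prove a comparison principle for \eqref{u0}. Let
$u$ be a bounded subsolution and $v$ a bounded supersolution on $(0,T+1)$.
Assume that $u\le u_0+o(1)$ and $v\ge u_0-o(1)$ uniformly as $t\to0$, with $u_0$
bounded and uniformly continuous. We claim that $u\le v$ for $t<T$.

Otherwise $\sup_{t<T}(u-v-\alpha/(T-t))>0$ for some $\alpha>0$. Replace $u$ and
$v$ by their sup and inf convolutions in $(t,x)$, with a small parameter. They
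are now Lipschitz, and respectively semiconvex and semiconcave. The supremum is
approached only at times where they are still a sub and a supersolution. After
translating in $x$ and passing to a locally uniform limit, we may assume that it
is attained at some $(t_0,x_0)$.

At any maximum point, both functions are touched from above and from below by
paraboloids of fixed opening. So they are differentiable there, and $Iu$ and
$Iv$ are well defined and bounded by a fixed constant. We have $Du=Dv=:p$,
$Iu\le Iv$ and
\begin{equation}\label{cmp}
\alpha/T^2\le\oF(p,L+Iu)-\oF_*(p,L+Iv).
\end{equation}
In case (a) this is impossible, since $\oF=\oF_*$. In case (b), \eqref{order}
forces $Iu=Iv$ at $(t_0,x_0)$. As $J_0>0$, the function $(u-v)(t_0,\cdot)$ is
constant, and every $(t_0,x)$ is a maximum point. The function $u(t_0,\cdot)$ is
bounded and differentiable, so its gradient tends to $0$ along some sequence of
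points. Along it, the upper limit of the right-hand side of \eqref{cmp} is at
most $0$, by semicontinuity and (iii). This is again a contradiction.

\medskip
Finally, approximate $u_0$ uniformly by functions of $C_b^2$. By \eqref{init}
and Step 3, it remains only to note that $\overline u$ and $\underline u$
converge uniformly to $u_0$ as $t\to0$, which follows by comparison with the
solutions issued from these approximations, taken above and below $u_0$. Steps 1
and 3 then give $\overline u\le\underline u$. This proves existence and locally
uniform convergence, and uniqueness follows from Step 3. \qed

\section{Rate of convergence and approximation of the effective Hamiltonian}
\label{sec:rate}

\subsection{The main result}
In this section we add the following assumption:
\begin{enumerate}
\item[(F5)] Finite range of dependence: there is $R_1$ such that the
restrictions of $F$ to $x\in X$ and to $x\in X'$ are independent whenever
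$\dist(X,X')\ge R_1$.
\end{enumerate}
We set $\delta_\ep=|\log\ep|^{-1/7}$, and we denote by $u^0_L$ the solution of
\eqref{u0} with applied stress $L$.

\begin{thm}\label{rate}
Assume (F1)--(F5). Let $u_0\in C_b^2(\R^N)$, $(p,L)\in\R^{N+1}$ and $T,R>0$. For
all small $\ep$, with probability at least $1-\exp(-\ep^{-N/2})$,
\begin{equation}\label{r1}
u^0_{L-\delta_\ep}-\delta_\ep\le u^\ep\le u^0_{L+\delta_\ep}+\delta_\ep
\qquad\text{in }[0,T]\times B_R,
\end{equation}
and
\begin{equation}\label{r2}
\oF(p,L-\delta_\ep)-\delta_\ep\le\ep\,U_{p,L}(1/\ep,0)
\le\oF(p,L+\delta_\ep)+\delta_\ep .
\end{equation}
In case (F3)(a), on the same event,
\begin{equation}\label{r3}
\sup_{[0,T]\times B_R}|u^\ep-u^0_L|+\big|\ep\,U_{p,L}(1/\ep,0)-\oF(p,L)\big|
\le\frac{C(1+T)}{\log|\log\ep|}.
\end{equation}
\end{thm}

Estimate \eqref{r2} bounds the error of the long time approximation of the
effective Hamiltonian, which is used for the computations in \cite{ap}. Here it
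is applied to a single sample of the medium.

\subsection{The size of the barriers}
Constants may now depend on $R_1$.

\begin{lem}\label{size}
Under (F5), the barrier in Proposition~\ref{alt} can be chosen with a size $n$
such that $\log n\le C\log(2/\delta)\log(2/\theta)$.
\end{lem}

\begin{proof}
We keep the notation of \S\ref{sec:bar}. The barriers $V_\pm$ have size $3$, so
only the other case needs attention. Let $a=\lceil C_3/\eta_\delta\rceil$. For
an integer $m\ge\rho_0$, let $X_m^-$ (resp.\ $X_m^+$) be the proportion of the
cells of $Q_m$ which contain a lower (resp.\ upper) contact point for $Q_{am}$.
By Claim 4, $X_m^-X_m^+=0$.

Given an integer $b\ge1$, tile $Q_{bm}$ by $b^N$ cubes $k_i+Q_m$. Since
$k_i+Q_{am}\subset Q_{abm}$, we have
\[
X_{bm}^\pm\le Y^\pm:=b^{-N}\sum_iX_m^\pm\circ\tau_{k_i}.
\]
In particular $\|X^\pm_{bm}\|\le\|X^\pm_m\|$, where $\|\cdot\|$ is the norm of
$L^2(\Omega)$. Each term of the sum is independent of all but $Ca^N$ of the
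others. So we can choose $b\le Ca$ such that
$\|Y^\pm-\EE Y^\pm\|\le\|X_m^\pm\|/10$. For one of the two signs,
$\PP(X_{bm}^\pm>0)\le1/2$. For that sign,
\[
\|X_{bm}^\pm\|\le\big\|Y^\pm\one_{\{X_{bm}^\pm>0\}}\big\|
\le\frac{\EE Y^\pm}{\sqrt2}+\|Y^\pm-\EE Y^\pm\|\le0.81\,\|X_m^\pm\| .
\]
Hence $\|X_m^-\|\,\|X_m^+\|\le0.81^{\,j}$ for $m=b^j\lceil\rho_0\rceil$.

Finally, $k+Q_{(a+1)m}\supset Q_{am}$ for $k\in Q_m$, so that
$\PP(A^\pm_{(a+1)m})\le\EE X_m^\pm$. One of these two probabilities is therefore
at most $0.9^{\,j}$. This is less than $\theta$ for some $j\le C\log(2/\theta)$.
\end{proof}

\subsection{Proof of the main result}
Replacing $r$ by $L+r$ in $F$, we may assume $L=0$. Constants may now also
depend on $u_0$, $p$ and $T$. By symmetry it suffices to prove the upper bounds
in \eqref{r1} and \eqref{r2}. For \eqref{r1}, let $v=u^0_{\delta_\ep}$. For
\eqref{r2}, take $T=1$, $u_0(x)=p\cdot x$ and $v=u_0+\oF(p,\delta_\ep)t$.

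In both cases $v$ is a supersolution of \eqref{u0} with stress $\delta_\ep$.
There is $\Lambda$, independent of $\ep$, such that \eqref{init} holds and $v$
is $\Lambda$-Lipschitz. In the first case this follows by comparing $v$ with its
translates. Set $\delta=\delta_\ep/C_4$, where the large constant $C_4$ will be
chosen below, and $\rho=\delta^5$.

\medskip
\noindent\textbf{Step 1.} We define a good event. At each point of
$\delta^4\Z^{N+2}$ of norm at most $\delta^{-3}$, fix a barrier given by
Proposition~\ref{alt} and Lemma~\ref{size}, with $\theta=\theta_\delta^2$. Its
size satisfies $\log n\le C\delta^{-6}\log(2/\delta)$. Thus $n$,
$1/\theta_\delta$ and $1/\rho$ are all $\ep^{-o(1)}$.

Consider a lattice cube of side $\lceil4\rho/\ep\rceil$. Its sites $k$ can be
split into $(Cn)^N$ classes, in each of which the events $\{\tau_k\om\in A\}$
are independent. By Hoeffding's inequality, the proportion of sites with
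$\tau_k\om\in A$ exceeds $2\theta_\delta^2$ with probability at most
\[
(Cn)^N\exp\big(-c\,\theta_\delta^4(\rho/\ep n)^N\big)=\exp(-\ep^{-N+o(1)}).
\]
We take a union bound over the barriers and the cubes. With probability at least
$1-\exp(-\ep^{-N+o(1)})$, all our barriers then satisfy the condition on $E$ in
Proposition~\ref{key}, for every $|x_0|\le2\delta^{-4}$. We work on this event.

\medskip
\noindent\textbf{Step 2.} We double the variables. Set
\begin{gather*}
\Psi(t,x)=12\delta t+(2\Lambda(T+2)+1)\big(\chi(\delta^4x)+(t-T)_+^3\big),\\
\Theta(t,x,s,y)=u^\ep(t,x)-v(s,y)-\frac{|t-s|^2+|x-y|^2}{2\delta}-\Psi(t,x),
\end{gather*}
for $0\le t\le T+2$ and $s\ge0$. We shall prove that $\Theta\le C_5\delta$, with
$C_5$ depending only on $\Lambda$. This gives $u^\ep\le v+(C_5+12T)\delta$ in
$[0,T]\times B_R$, which is the desired bound if $C_4\ge C_5+12T$.

Suppose that $\sup\Theta>C_5\delta$. We have
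$\Theta\le2\Lambda t+\Lambda^2\delta/2-\Psi$. So, for large $C_5$, the supremum
is attained at a point $(t_0,x_0,s_0,y_0)$ with
\[
|x_0|\le2\delta^{-4},\qquad(2\Lambda+1)\delta\le t_0\le T+1 .
\]
The vector $(a,q)=(t_0-s_0,x_0-y_0)/\delta$ has norm at most $2\Lambda$, so
$s_0\ge\delta$. Let $L_*=I_{>\delta^2}v(s_0,y_0)$, and note that
$|L_*|\le C\delta^{-2}$. At $(s_0,y_0)$, the function $v$ is touched from below
by a paraboloid of opening $1/\delta$. Hence
\begin{equation}\label{vs}
a\ge\oF_*\big(q,L_*+(C_4-C_6)\delta\big),
\end{equation}
where $C_6$ denotes a sufficiently large constant, independent of $C_4$.

Next we build a test function for $u^\ep$. For $|t|\le\rho$, define
\[
\phi_0(t_0+t,x_0+x)=
\begin{cases}
at+q\cdot x+\dfrac{t^2+|x|^2}{2\delta},&|x|\le\delta^2,\\[2mm]
v(s_0+t,y_0+x)-v(s_0,y_0),&|x|>\delta^2,
\end{cases}
\]
and $\phi=\phi_0+\Psi+(u^\ep-\Psi)(t_0,x_0)$. By the maximality of $\Theta$, we
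have $u^\ep\le\phi$, with equality at $(t_0,x_0)$. In the cylinder $Z'$ of
Proposition~\ref{key},
\begin{equation}\label{tf}
\phi_t\ge a+11\delta,\qquad|D\phi-q|+\ep|D^2\phi|\le C\delta^4,\qquad
M^\ep\phi\le L_*+C_6\delta .
\end{equation}
To see the last bound, split the integral defining $M^\ep\phi_0$ in three parts.
The region $|y|<\delta^2-3\rho$ contributes at most $C\delta$. The annulus
$\big||y|-\delta^2\big|\le3\rho$ contributes at most $C\rho/\delta^2$. The
remaining part differs from $L_*$ by at most $C\rho/\delta^2$, since $v$ is
Lipschitz and $J^\ep=J_0$ there. Moreover $|M^\ep\Psi|\le C\delta^4$.

\medskip
\noindent\textbf{Step 3.} Choose a point $(\lam,p',L')$ of the grid of Step 1
such that
\[
5\delta\le\lam-a\le6\delta,\qquad|p'-q|\le C\delta^4,\qquad
3\delta\le L'-L_*-C_6\delta\le4\delta .
\]
Recall that $\delta^4=o(\eta_\delta)$.

Suppose that the barrier at this point is a lower one. The definition of
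$\uF=\oF_*$ then gives
$\oF_*(q,L'+3\delta)\ge\lam-4\delta\ge a+\delta$. This contradicts \eqref{vs} if
$C_4\ge2C_6+7$.

So it is an upper barrier $W$, with parameters $(\lam',p',L'-\delta)$ and
$\lam'\le a+9\delta$. Apply Proposition~\ref{key} to $u^\ep$ and
$\ep W(t/\ep,x/\ep)$, with the function $\phi-\lam't-p'\cdot x+n\ep$. The
hypotheses follow from Step 1, from \eqref{tf} and from
$2n\ep\le\eta_\delta\rho$. We obtain
\[
L'-\delta\le L_*+C_6\delta+\delta,
\]
which contradicts the choice of $L'$. This proves \eqref{r1} and \eqref{r2}.

In case (a), \eqref{mod} and comparison give
$|u^0_{L\pm\delta_\ep}-u^0_L|\le C_1t/\log(1+1/\delta_\ep)$. Together with
\eqref{r1}, \eqref{r2} and \eqref{mod}, this yields \eqref{r3}. \qed

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{contact}]
Assume that the first inequality fails. Adding a small quadratic function to
$z$, we may assume that the maximum is strict. Maximize
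\[
u(t,x)-v(t',x')-z(t,x)-\frac{|t-t'|^2+|x-x'|^2}{2\gamma}
\]
over pairs of points of the closed cylinder. As $\gamma\to0$, both maximum
points tend to $(\bar t,\bar x)$, the values of $u$ and $v$ tend to their values
at $(\bar t,\bar x)$, and $|x-x'|^2/\gamma\to0$. Let $q=(x-x')/\gamma$. We write
the two viscosity inequalities with the radius $\gamma^2$ and subtract them:
\[
z_t(t,x)\le F(x,u(t,x),q+Dz,r_1,\om)-F(x',v(t',x'),q,r_2,\om),
\]
where $r_1$ and $r_2$ are the corresponding total stresses. For $|y|\le\rho$,
maximality gives
\[
u(t,x+y)-u(t,x)-v(t',x'+y)+v(t',x')\le z(t,x+y)-z(t,x).
\]
Consequently
\[
r_1-r_2\le L_1(x)-L_2(x')+M_{<\rho}z(t,x)+M_{>\rho}u(t,x)-M_{>\rho}v(t',x')+C\gamma .
\]
By semicontinuity and Fatou's lemma, the right-hand side is negative for small
$\gamma$. Then (F1)--(F3) give
\[
z_t\le C_1\Big(|Dz|+\dist\big(u(t,x)-v(t',x'),\Z\big)+(1+|q|)|x-x'|\Big),
\]
and we let $\gamma\to0$.
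\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
These bounds are classical, and we include a short proof. By scaling we may take
$s=1$. Let $J_1=J_0\one_{\{|y|>1\}}$ and $\varrho(x)=(1+|x|)^{-N-1}$. Then
\[
\Gamma_1=\exp(-\|J_1\|_{L^1})\sum_{k\ge0}\frac{\Gamma'*J_1^{*k}}{k!},
\]
where $\Gamma'$ is the probability measure with Fourier transform $\exp(-a)$,
and
\[
a(\xi)=\int_{|y|\le1}(1-\cos\xi\cdot y)J_0(y)\,dy .
\]
The function $a$ is smooth, its derivatives grow at most linearly, and
$a(\xi)\ge c|\xi|-C$. So $\Gamma'$ is a Schwartz function. Since
$J_1\le C\varrho$ and $\varrho*\varrho\le C\varrho$, the series gives
$\Gamma_1+|D\Gamma_1|+|D^2\Gamma_1|\le C\varrho$. Splitting the integral at
$|y|=1$, we deduce that $|I\Gamma_1|\le C\varrho$. On the other hand
$J_1*J_1\ge c\varrho$, so the term $k=2$ gives $\Gamma_1\ge c\varrho$. The lemma
follows, because $\partial_s\Gamma_s=I\Gamma_s$.
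\end{proof}

\end{document}
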